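\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hl}{\hat\ell}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Force-Based Control Barrier Functions\\ Compose at a Constant Price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A control barrier function that respects actuator bounds is often easy to find for one constraint. Several such barriers compete for the same actuators, and a violation may be unavoidable from a state that each of them accepts. For plants that can be written as chains of integrators, this paper bounds the extra force needed to resolve the competition, independently of the number of constraints. For relative degree two and any convex constraint set in any dimension, the braking barriers of the supporting half-spaces determine the maximal safe set up to a factor of five in force. For higher relative degree no such factor exists, but a dimension-free factor is recovered for symmetric constraints with any positive slack. For collision avoidance among any number of agents of relative degree $r$, closed-form pairwise barriers certify joint safety once a fraction $\ep$ of the safety distance is given up, and the force required has the sharp order $\ep^{1-r}$. These guarantees are enforced by an optimization-based controller that is always feasible. Finally, the standard closing-speed barrier for robot swarms is shown to guarantee an escape maneuver, with constants independent of the number of robots, and the optimal order of the safe speed limit is determined.
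\end{abstract}

\begin{IEEEkeywords}
Control barrier function, Input constraints, Composition, Quadratic program, Collision avoidance, Set invariance
\end{IEEEkeywords}

\section{Introduction}

A safety specification is usually a long list. A manipulator must clear every wall of its workspace, and a vehicle must clear every other vehicle. Each item can be certified by a simple argument, typically that there is still room to brake. However, each argument assumes the full use of the actuators, so the certificates need not remain valid together. The objective of this paper is to determine how much force must be held in reserve so that certificates obtained one at a time imply that the whole list can be satisfied.

The question comes from the work of Ames, Xu, Grizzle and Tabuada \cite{AXGT}, who encode safety by control barrier functions (CBFs) and combine it with performance in a quadratic program (QP). For cruise control and lane keeping they derive \emph{force-based} barriers, which account for input bounds. They leave open how to characterize and compute such barriers for general classes of systems and for higher relative degree, and they propose the composition of safety specifications as a further direction. These problems are addressed together here.

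\subsection{Background}

There are methods for merging several barriers into one \cite{Molnar}, and conditions under which given barriers admit a common input \cite{Xu,Mousavi}. Closest to our viewpoint, Breeden and Panagou \cite{Breeden} design each barrier for a reduced input set and obtain joint feasibility when the barrier gradients do not interfere. For a Euclidean ball in $\R^n$ their reduction factor is $\sqrt n$. Interfering barriers are treated by an iterative algorithm, which is not intended to approximate the maximal safe set. Feasibility can also be secured by a backup controller \cite{Backup} or by adding states to the controller \cite{Freire,Anevlavis}.

In multi-robot collision avoidance, the usual certificate bounds the closing speed of each pair by a braking law \cite{Borrmann,WAE}. The resulting QP can become infeasible, and Wang, Ames and Egerstedt \cite{WAE} address this with a hybrid braking controller. Jankovic and Santillo \cite{Jankovic} prove feasibility for a different pairwise barrier by using a deceleration proportional to speed. To our knowledge, it has not been known whether the pairwise braking conditions themselves imply that an arbitrarily large team can avoid collisions with bounded force.

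Two results from analysis are related. Ilmanen's lemma inserts a $C^{1,1}$ function between a semiconvex and a semiconcave function \cite{Fathi}. The finiteness principle of Fefferman, Israel and Luli \cite{FIL} constructs smooth selections of convex sets from selections over boundedly many points. Its constants depend on the dimension of the target space, which in our setting grows with the number of robots. We borrow from this area the idea, going back to Whitney, of solving a problem separately at geometrically spaced scales.

\subsection{Contributions}

The first contribution concerns convex constraints. Let $\V(K,U)$ be the set of states from which the output can be kept in $K$ with inputs in $U$. Let $\B(K,U)$ be the set on which the force-based barrier of each half-space containing $K$ is nonnegative. For relative degree two, Theorem~\ref{thm:two} states that
\[
\V(K,U)\subseteq\B(K,U)\subseteq\V(K,5U)
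\]
for every closed convex $K$ and every symmetric convex body $U$, in every dimension. Proposition~\ref{prop:three} shows that no constant can replace $5$ when the relative degree is three or more. Theorem~\ref{thm:high} restores a dimension-free bound at every relative degree for symmetric $K$ with a positive slack. The proofs produce finitely many explicit barriers on an augmented state, and the associated QP is always feasible (Theorem~\ref{thm:qp}).

The second contribution concerns the nonconvex constraints of collision avoidance. Theorem~\ref{thm:pair} determines the price of composing pairwise barriers, up to a factor that depends only on the relative degree. The price is unbounded in the number of agents if the safety distance must be kept exactly, and bounded as soon as any slack is allowed. Theorem~\ref{thm:close} treats the barrier of \cite{Borrmann,WAE}, which leaves tangential and separating velocities unrestricted. It also shows that any number of agents of diameter $D$, with acceleration bound $A$ and initial separation $s\gg D$, can recover from closing speeds of order $s\sqrt{A/D}$. This order is optimal (Proposition~\ref{prop:sharp}). Braking alone tolerates only order $\sqrt{As}$, even for two agents.

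\subsection{Organization and Notation}

Sect.~\ref{sec:barriers} introduces force-based barriers and the main tool, called a safe chain. Convex constraints are composed in Sect.~\ref{sec:convex}, and the QP is given in Sect.~\ref{sec:qp}. Sect.~\ref{sec:agents} treats collision avoidance, and Sect.~\ref{sec:concl} concludes.

\emph{Notation:} $|\cdot|$ is the Euclidean norm, $a_+=\max\{a,0\}$, and sums of sets are Minkowski sums. A \emph{force set} is a compact convex set $U=-U$ with $0$ in its interior. The norm with unit ball $U$ is $\|\cdot\|_U$. The support function of a set $S$ is $\sigma_S(\nu)=\sup_{y\in S}\langle\nu,y\rangle$. For $y=(y_1,\dots,y_N)\in(\R^d)^N$ we write $y_{ij}=y_i-y_j$.

\section{Force-Based Barrier Functions and Safe Chains}\label{sec:barriers}

Consider the system of relative degree $r\ge2$
\begin{equation}\label{eq:sys}
y^{(r)}=u,\qquad y,u\in\R^n,
\end{equation}
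with state $x=(x_0,\dots,x_{r-1})$, where $x_q=y^{(q)}$. With zero input, the output is the polynomial $P_x(t)=\sum_{q<r}x_qt^q/q!$. Throughout, $K\subseteq\R^n$ is nonempty, closed and convex, and $U$ is a force set. The \emph{maximal safe set} $\V(K,U)$ consists of the states from which some measurable input with values in $U$ keeps $y(t)\in K$ for all $t\ge0$.

\subsection{Force-Based Barrier Functions}

For a half-space $H=\{y:\langle\nu,y\rangle\le b\}$ with $\nu\ne0$, define
\begin{equation}\label{eq:h}
h_H(x)=\min_{t\ge0}\Big[b-\langle\nu,P_x(t)\rangle+\sigma_U(\nu)\frac{t^r}{r!}\Big].
\end{equation}
By Taylor's formula, the bracket is an upper bound for $b-\langle\nu,y(t)\rangle$, and one constant input attains it for all $t$. Hence $\V(H,U)=\{h_H\ge0\}$. For $r=2$,
\[
h_H(x)=b-\langle\nu,y\rangle-\frac{\langle\nu,\dot y\rangle_+^2}{2\sigma_U(\nu)},
\]
which is the braking-distance formula used for lane keeping in \cite{AXGT}.

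\begin{definition}
$\B(K,U)$ is the set of states $x$ such that $h_H(x)\ge0$ for every half-space $H\supseteq K$.
\end{definition}

Clearly $\V(K,U)\subseteq\B(K,U)$. Membership in $\B(K,U)$ allows a different input for each half-space. Equivalently, it allows a different input for each instant.

\begin{lemma}\label{lem:snap}
$x\in\B(K,U)$ if and only if $P_x(t)\in K+\frac{t^r}{r!}U$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The set on the right is closed and convex, with support function $\sigma_K+\sigma_Ut^r/r!$. It contains $P_x(t)$ exactly when the bracket in \eqref{eq:h} is nonnegative for all $\nu$ and all $b\ge\sigma_K(\nu)$.
\end{proof}

\begin{remark}
The facets of a polyhedron do not suffice. Following \cite[Example~1]{Breeden}, let $r=2$, $U=[-1,1]^2$ and $K=\{y_1+\gamma|y_2|\le0\}$ with $\gamma>0$. The state $y=(-\frac1{2(1+\gamma)},0)$, $\dot y=(1,0)$ satisfies both facet barriers, but the implied constraint $y_1\le0$ requires force $1+\gamma$. Corollary~\ref{cor:helly} gives a version that refers only to the listed constraints.
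\end{remark}

\subsection{Safe Chains}

We need a way to turn points chosen at separate instants into one trajectory. Fix $\tau>0$ and $\lambda>1$, and set
\[
\tau_k=\tau\lambda^k,\qquad t_k=\tau_0+\dots+\tau_{k-1}=\frac{\tau_k-\tau}{\lambda-1}.
\]
For a sequence $z=(z_k)_{k\ge0}$ in $\R^n$, let $(Lz)_k=(z_{k+1}-z_k)/\tau_k$.

\begin{definition}
A \emph{chain} of length $m\ge r$ is a sequence with $z_k=z_m$ for all $k\ge m$. It \emph{starts at} $x$ if $(L^qz)_0=x_q$ for $0\le q<r$. For a convex set $W$, it is \emph{$(K,W)$-safe} if $z_k\in K$ and $(L^rz)_k\in W$ for all $k$.
\end{definition}

A chain is a forward Euler trajectory with growing steps, and it may approximate \eqref{eq:sys} poorly. Nevertheless it is an exact certificate, by the convexity argument that underlies the Euler auxiliary system of \cite{Blanchini}.

\begin{lemma}\label{lem:chain}
The states at which a $(K,W)$-safe chain of length $m$ starts form a controlled invariant subset of $\V(K,W)$.
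\end{lemma}
\begin{proof}
On $(z_0,\dots,z_m)$, the operator $L$ acts by a matrix with nonnegative off-diagonal entries and zero row sums. So $e^{tL}$ is a stochastic matrix for $t\ge0$. It commutes with $L^r$, and therefore $z(t)=e^{tL}z$ is a $(K,W)$-safe chain whenever $z$ is. The output $y(t)=z_0(t)$ satisfies $y^{(q)}(t)=(L^qz(t))_0$ for every $q$. Thus $z(t)$ starts at the current state, $y(t)\in K$, and $y^{(r)}(t)\in W$.
\end{proof}

Chains will be built by correcting the Euler trajectory with zero input. Let $\pi_{q,k}$ be the elementary symmetric polynomial of degree $q$ in $\tau_0,\dots,\tau_{k-1}$, with $\pi_{0,k}=1$, and put $\Pi_k=\sum_{q<r}\pi_{q,k}x_q$. Since $\pi_{q,k+1}=\pi_{q,k}+\tau_k\pi_{q-1,k}$, we have $(L^q\Pi)_0=x_q$ for $q<r$, and $L^r\Pi=0$. Consequently, if $z=\Pi+w$ is a chain, then
\begin{equation}\label{eq:corr}
w_0=\dots=w_{r-1}=0\quad\Longrightarrow\quad z\text{ starts at }x\ \text{ and }\ L^rz=L^rw.
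\end{equation}

\section{Composition of Convex Constraints}\label{sec:convex}

\subsection{Relative Degree Two}

\begin{theorem}\label{thm:two}
Let $r=2$. Then $\B(K,U)\subseteq\V(K,5U)$. Moreover, if $x\in\B(K,U)$, $\lambda=3$, $m\ge2$ and $t_m\ge2\|x_1\|_U$, then a $(K+\frac{\tau^2}2U,\,5U)$-safe chain of length $m$ starts at $x$.
\end{theorem}
\begin{proof}
Here $\Pi_k=P_x(t_k)$. Put $w_0=w_1=0$. By Lemma~\ref{lem:snap}, $\Pi_0=x_0\in K$ and $\Pi_1\in K+\frac{\tau^2}2U$. For $2\le k<m$, the same lemma provides $w_k\in\frac{t_k^2}2U$ with $\Pi_k+w_k\in K$. For $k\ge m$ take $w_k=-t_kx_1$, which lies in $\frac{t_k^2}2U$ and gives $\Pi_k+w_k=x_0$. Since $t_k\le\tau_k/2$ and $\tau_{k+1}=3\tau_k$,
\[
\|w_k\|_U\le\frac{\tau_k^2}8,\qquad
\|(Lw)_k\|_U\le\frac{9+1}8\,\tau_k,\qquad
\|(L^2w)_k\|_U\le(3+1)\frac{10}8=5.
\]
By \eqref{eq:corr}, $z=\Pi+w$ is the required chain.

Lemma~\ref{lem:chain} now gives, for every $\tau>0$, an input with values in $5U$ that keeps $y$ in $K+\frac{\tau^2}2U$. Along a sequence $\tau\to0$, these inputs converge weak-$*$ in $L^\infty$ to an input with values in $5U$. The outputs converge pointwise, so the limit output stays in $K$.
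\end{proof}

\begin{corollary}\label{cor:helly}
Let $r=2$, and let $\{K_\alpha\}$ be any family of closed convex sets in $\R^n$. Suppose that, from the state $x$, each subfamily of at most $n$ of the constraints $y\in K_\alpha$ can be satisfied for all time with inputs in $U$. Then the entire family can be satisfied for all time with inputs in $5U$.
\end{corollary}
\begin{proof}
Fix $t$. Every output reachable at time $t$ lies in the compact convex set $E=P_x(t)+\frac{t^2}2U$. Any $n$ of the $K_\alpha$ therefore have a common point in $E$, and any $n+1$ of them contain $x_0$. By Helly's theorem and compactness, $E$ meets $\bigcap_\alpha K_\alpha$. Now apply Lemma~\ref{lem:snap} and Theorem~\ref{thm:two}.
\end{proof}

\begin{remark}\label{rem:nonlinear}
Consider a nonlinear plant $\ddot y=\alpha(x)+\beta(x)\tilde u$ with bounded inputs. Suppose that, at every state, the set of available accelerations contains a force set $W$ and lies in $\kappa W$. Its maximal safe set then lies between $\V(K,W)$ and $\V(K,\kappa W)$, and hence between the explicit sets $\B(K,W/5)$ and $\B(K,\kappa W)$. The other results transfer to input-output linearized plants in the same way.
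\end{remark}

\subsection{Higher Relative Degree}

Theorem~\ref{thm:two} is special to relative degree two.

\begin{proposition}\label{prop:three}
Let $r\ge3$, and let $U$ be the unit ball of $\R^3$. For every $\kappa>0$ there is a closed convex $K$ with $\B(K,U)\not\subseteq\V(K,\kappa U)$.
\end{proposition}
\begin{proof}
The function $\phi(t)=(1-|t-2|)_+/r!$ is $1$-Lipschitz and satisfies $0\le\phi(t)\le t^r/r!$ for $t\ge0$. For $R>0$, define the closed convex set
\[
K_R=\big\{y:\ (y_3-\phi(t))^2\le(y_2-2ty_1)/R+t^2\ \text{ for all }t\ge0\big\}.
\]
It contains $(R\theta,R\theta^2,\phi(\theta))$ for every $\theta\ge0$. By Lemma~\ref{lem:snap}, the state with $P_x(t)=(Rt,Rt^2,0)$ lies in $\B(K_R,U)$.

Suppose that, for every $R$, an input bounded by $\kappa$ keeps $y$ in $K_R$ from this state. Then $|y(t)-P_x(t)|\le\kappa t^r$, so $(y_3(t)-\phi(t))^2\le\kappa(1+2t)t^r/R$. Thus $y_3\to\phi$ as $R\to\infty$. But $|\ddot y_3|\le3^{r-2}\kappa$ on $[0,3]$, so $\phi$ would be continuously differentiable there, which is false.
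\end{proof}

For two-sided constraints, such as lanes and joint limits, any positive slack removes the obstruction.

\begin{theorem}\label{thm:high}
For every $r\ge2$ there are $C_r>0$ and $c_r\in(0,1]$ with the following property. If $K=-K$ has $0$ in its interior and $0<\ep\le1$, then
\[
\B(K,U)\subseteq\V\big((1+\ep)K,\ C_r\ep^{-r}U\big).
\]
More precisely, let $x\in\B(K,U)$, $\delta=c_r\ep$, $\lambda=1+\delta$ and $T_k=\tau_k/\delta$. Choose $\tau$ so that $4T_r^rU\subseteq\ep K$, and $m\ge r$ so that $T_m^{r-q}\ge\|x_q\|_U$ for $1\le q<r$. Then a $((1+\ep)K,\,C_r\ep^{-r}U)$-safe chain of length $m$ starts at $x$.
\end{theorem}
\begin{proof}
Note that $t_k\le T_k$. By Lemma~\ref{lem:snap}, the polynomial $\theta\mapsto P_x(\theta T_k)$ maps $[0,1]$ into the symmetric convex set $G_k=K+T_k^rU$. Its coefficients are fixed linear combinations of its values at $r$ fixed points of $[0,1]$. Hence there is $M_r\ge1$, depending only on $r$, such that $T_k^qx_q\in M_rG_k$ for all $q$ and $k$. Set $c_r=1/(4M_r)$.

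In the expansion of $t_k^q=(\tau_0+\dots+\tau_{k-1})^q$, the terms without a repeated index sum to $q!\,\pi_{q,k}$. Bounding the other terms gives
\[
0\le t_k^q-q!\,\pi_{q,k}\le\binom q2\tau_kT_k^{q-1}=\binom q2\delta\,T_k^q.
\]
Since $\sum_q\binom q2/q!\le2$, it follows that $\Pi_k-P_x(t_k)\in2M_r\delta\,G_k=\frac\ep2G_k$. As $P_x(t_k)\in G_k$,
\begin{equation}\label{eq:Pi}
\Pi_k\in(1+\tfrac\ep2)K+2T_k^rU.
\end{equation}

For $k<r$ put $w_k=0$. Then $\Pi_k\in(1+\ep)K$ by \eqref{eq:Pi} and the choice of $\tau$. For $r\le k<m$, use \eqref{eq:Pi} to choose $w_k\in2T_k^rU$ with $\Pi_k+w_k\in(1+\ep)K$. For $k\ge m$ put $w_k=x_0-\Pi_k$, so that $\Pi_k+w_k=x_0\in K$ and $\|w_k\|_U\le\sum_{1\le q<r}T_k^r/q!\le2T_k^r$.

Because $T_{k+1}\le2T_k$, the operator $L$ maps a sequence bounded by $\beta T_k^q$ to one bounded by $(2^q+1)\beta T_k^{q-1}/\delta$. Therefore $\|(L^rw)_k\|_U\le2\delta^{-r}\prod_{q=1}^r(2^q+1)$. The theorem follows from \eqref{eq:corr} and Lemma~\ref{lem:chain}.
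\end{proof}

By translation, the center of $K$ may be any point. In both theorems, the length of the chain is logarithmic in the ratio of the longest to the shortest time scale, and its points come from independent nearest-point problems.

\section{QPs for Enforcing Composed Constraints}\label{sec:qp}

\subsection{Barriers on the Augmented State}

As in \cite{Freire,Anevlavis}, the certificate is made part of the state. The linear map $(z_0,\dots,z_{r-1})\mapsto((L^qz)_0)_{q<r}$ is triangular and invertible. So the first $r$ points of a chain are the plant state in other coordinates, and $z_r,\dots,z_m$ are stored by the controller. If the output consists of agent positions and the constraints $|y_{ij}|\ge D$ are also imposed, the controller stores one vector $e_{ij}$ for each pair. Let $\zeta=(z,e)$ evolve by
\begin{equation}\label{eq:aug}
\dot z=Lz+\mu,\qquad\dot e=\omega,\qquad\mu_0=\dots=\mu_{r-2}=0,
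\end{equation}
with input $\nu=(\mu_{r-1},\dots,\mu_m,\omega)$. Since $(L^q\mu)_0=0$ for $q\le r-2$, the output $y=z_0$ satisfies \eqref{eq:sys} with
\[
u=(L^rz+L^{r-1}\mu)_0 .
\]

Let $K=\{g_\alpha\ge0\ \forall\alpha\}$ and $W=\{f_\beta\ge0\ \forall\beta\}$ be described by finitely many concave $C^1$ functions. The barrier functions are, for $0\le k\le m$,
\begin{equation}\label{eq:barriers}
g_\alpha(z_k),\qquad f_\beta((L^rz)_k),\qquad
\langle e_{ij},(z_k)_{ij}\rangle-D,\qquad1-|e_{ij}|^2.
\end{equation}
Let $\C$ be the set where all of them are nonnegative, and $\C^\circ$ the set where all are positive. On $\C$ we have $y\in K$ and $|y_{ij}|\ge D$.

\subsection{Combining the Barriers with a Performance Objective}

Let $V(\zeta)$ be a $C^1$ control Lyapunov function candidate with desired rate $c_V$. Let $H(\zeta)$ and $F(\zeta)$ be continuous, with $H$ positive definite, and fix $b>0$. Following the format of \cite{AXGT}, consider
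\begin{align}
\mathbf u^*(\zeta)=\underset{\mathbf u=(\nu,\delta_V)}{\operatorname{argmin}}\quad&
\tfrac12\mathbf u^\top H(\zeta)\mathbf u+F(\zeta)^\top\mathbf u\tag{QP}\label{eq:qp}\\
\text{s.t.}\quad&\dot V+c_VV\le\delta_V,\notag\\
&\dot h+\gamma h\ge0\quad\text{for every $h$ in \eqref{eq:barriers}},\notag\\
&f_\beta(u)\ge0\ \text{ for every }\beta,\qquad\|\nu\|_\infty\le b.\notag
\end{align}
This program is convex. It is a QP when the $f_\beta$ are affine.

\begin{theorem}\label{thm:qp}
Let $\gamma>1/\tau$. Then \eqref{eq:qp} is feasible at every point of $\C$, and $\mathbf u^*$ is continuous on $\C^\circ$. Every maximal closed-loop solution starting in $\C^\circ$ exists for all $t\ge0$, stays in $\C^\circ$, and has $u(t)\in W$.
\end{theorem}
\begin{proof}
Take $\zeta\in\C$ and $\nu=0$. Then $e$ is constant, and $u=(L^rz)_0\in W$. Each of the first three families in \eqref{eq:barriers} has the form $h_k=\varphi(\tilde z_k)$, where $\varphi$ is concave and $\tilde z\in\{z,L^rz\}$ satisfies $\frac d{dt}\tilde z=L\tilde z$. By concavity,
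\[
\dot h_k=\frac{\langle\nabla\varphi(\tilde z_k),\tilde z_{k+1}-\tilde z_k\rangle}{\tau_k}
\ge\frac{h_{k+1}-h_k}{\tau_k}\ge-\frac{h_k}\tau .
\]
So $\nu=0$ with large $\delta_V$ is feasible, and on $\C^\circ$ it satisfies every constraint strictly. The constraints are jointly continuous, and convex in $\mathbf u$, so the feasible set has closed graph and is lower semicontinuous on $\C^\circ$. The cost is strictly convex and locally uniformly coercive. Hence the minimizer is unique and continuous.

Solutions exist by Peano's theorem, and along them $h(t)\ge e^{-\gamma t}h(0)$ for each barrier. Since \eqref{eq:aug} is linear with bounded input, a solution stays in a compact subset of $\C^\circ$ on every bounded time interval. It therefore extends to all $t\ge0$.
\end{proof}

The safe chains of Sect.~\ref{sec:convex} supply initial points of $\C$, and an arbitrarily small relaxation of the inequalities puts them in $\C^\circ$. Thus Theorems~\ref{thm:two} and~\ref{thm:high} bound how conservative this controller can be.

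\begin{remark}
Lipschitz feedback is also available. If the $f_\beta$ are affine, the hard constraints read $\langle a_l(\zeta),\nu\rangle\le b_l(\zeta)$, with $b_l>0$ on $\C^\circ$. Given a locally Lipschitz nominal law $\hat\nu$, the input $\hat\nu/\max\{1,\max_l\langle a_l,\hat\nu\rangle/b_l\}$ satisfies them. It is locally Lipschitz on $\C^\circ$ whenever the $\nabla g_\alpha$ are.
\end{remark}

\section{Two Collision Avoidance Problems}\label{sec:agents}

Consider $N$ agents $y_i^{(r)}=u_i$ in $\R^d$, with $|u_i|\le A$. Write $p=x_0$ and $v=x_1$ for their initial positions and velocities.

\subsection{Pairwise Barriers of Any Relative Degree}

For design parameters $a,s>0$, impose on every pair $i\ne j$ the conditions
\begin{equation}\label{eq:pair}
|p_{ij}|\ge s,\qquad|(x_q)_{ij}|\le a^{q/r}\,(|p_{ij}|-s)^{1-q/r}\quad(1\le q<r).
\end{equation}
For $r=2$ this says $|p_{ij}|-s-|v_{ij}|^2/a\ge0$. That is, two agents with acceleration $a/4$ can cancel their relative velocity within the available gap. Let $A^*(\ep)$ be the infimum of all $A$ such that, for every $N$ and every state satisfying \eqref{eq:pair}, inputs bounded by $A$ can keep all distances at least $(1-\ep)s$ for all time.

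\begin{theorem}\label{thm:pair}
For every $r\ge2$ there is $C_r'$, with $C_2'=4$, such that for all $d\ge1$ and $0<\ep\le\frac12$,
\[
\frac{r!}{2^{r+1}}\,a\,\ep^{1-r}\ \le\ A^*(\ep)\ \le\ C_r'\,a\,\ep^{1-r}.
\]
In particular, $A^*(0)=\infty$. The upper bound is realized by a chain with
\begin{equation}\label{eq:pairchain}
|(z_k)_{ij}-p_{ij}|\le\ep|p_{ij}|\quad\text{for all }i,j,k.
\end{equation}
Given bounds on the $|(x_q)_i|$ for $q\ge1$, its parameters $\tau,\lambda,m$ do not depend on $N$ or $d$.
\end{theorem}

The proof uses Kirszbraun's theorem \cite{Kirszbraun}: a $1$-Lipschitz map from a subset of one Euclidean space to another Euclidean space has a $1$-Lipschitz extension to the whole space. The familiar device of adding coordinates gives an approximate version.

\begin{lemma}\label{lem:kirsz}
Let $p_i,f_i\in\R^d$ and $\theta,\eta\ge0$ satisfy $|f_{ij}|^2\le\theta^2|p_{ij}|^2+2\eta^2$ for $i\ne j$. Then there are $g_i\in\R^d$ with $|g_i-f_i|\le\eta$ and $|g_{ij}|\le\theta|p_{ij}|$.
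\end{lemma}
\begin{proof}
Let $\mathbf e_i$ be the standard basis of $\R^N$. The map $(\theta p_i,\eta\mathbf e_i)\mapsto f_i$ is $1$-Lipschitz. Let $\Phi$ be a $1$-Lipschitz extension, and put $g_i=\Phi(\theta p_i,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $U_1=\{u:\max_i|u_i|\le1\}$ and $f=P_x(t)-p$, and define
\[
K_\theta=\{y:\ |y_{ij}-p_{ij}|\le\theta|p_{ij}|\ \text{ for all }i\ne j\}.
\]
This set is closed, convex and symmetric about $p$. The conclusion of Lemma~\ref{lem:kirsz} says that $P_x(t)\in K_\theta+\eta U_1$.

\step{Upper bound for $r=2$.}
Let $\theta=0.9\ep$ and $\beta=a/(\sqrt2\,\theta)$. Then
\[
|f_{ij}|^2\le at^2|p_{ij}|\le\theta^2|p_{ij}|^2+\frac{a^2t^4}{4\theta^2}
=\theta^2|p_{ij}|^2+2\Big(\frac{\beta t^2}2\Big)^2 .
\]
Lemmas~\ref{lem:kirsz} and~\ref{lem:snap} give $x\in\B(K_\theta,\beta U_1)$. Apply Theorem~\ref{thm:two} with $\tau=\frac\ep3\sqrt{s/a}$. The chain satisfies \eqref{eq:pairchain} because $\beta\tau^2\le0.1\ep s$. Its force is at most $5\beta<4a/\ep$.

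\step{Upper bound for general $r$.}
Let $\theta=\ep/4$. For $X,\rho\ge0$ and $1\le q<r$,
\[
X^{q/r}\rho^{1-q/r}\le\max\{\theta\rho,\ \theta^{1-r}X\},
\]
as one sees by separating the cases $X\le\theta^r\rho$ and $X>\theta^r\rho$. With $X=at^r$ and $\rho=|p_{ij}|$, this gives $|f_{ij}|\le2\max\{\theta|p_{ij}|,\theta^{1-r}at^r\}$. Hence $x\in\B(K_{2\theta},\beta U_1)$ with $\beta=\sqrt2\,r!\,\theta^{1-r}a$. Apply Theorem~\ref{thm:high} about the center $p$ with slack $1$, choosing $\tau$ so that $4\beta T_r^r\le\theta s$. The resulting chain is $(K_\ep,C_r\beta U_1)$-safe. In both cases, Lemma~\ref{lem:chain} keeps $y$ in $K_\ep$, where $|y_{ij}|\ge(1-\ep)s$.

\step{Lower bound.}
Suppose that some $A<r!\,2^{-r-1}a\ep^{1-r}$ suffices. Let $M(\rho)$ be the largest number of points with mutual distances at least $1$ in a closed ball of radius $\rho$. Fix $s'>s$. For large $R$, place $M(R/s')$ agents with mutual distances at least $s'$ in the ball $|p_i|\le R$. Set $x_q=0$ for $q\ge2$, and
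\[
v=-\omega p,\qquad\omega=\frac{a^{1/r}(2R-s)^{1-1/r}}{2R}.
\]
The inequality $\omega\rho\le a^{1/r}(\rho-s)^{1-1/r}$ holds at $\rho=2R$, and also at $\rho=s'$ when $R$ is large. By concavity it holds in between, so \eqref{eq:pair} is satisfied.

As $R\to\infty$ we have $\omega^r\sim a/(2R)$. At time $2\ep/\omega$, therefore,
\[
|y_i|\le(1-2\ep)R+\frac{A(2\ep)^r}{r!\,\omega^r}
=\Big(1-2\ep+\frac{2^{r+1}A\ep^r}{r!\,a}+o(1)\Big)R\le\vartheta R
\]
for large $R$, where $0<\vartheta<1-\ep$ does not depend on $s'$. The agents are still $(1-\ep)s$ apart, so $M(R/s')\le M(\vartheta R/((1-\ep)s))$. Choose $s'$ with $\vartheta':=\vartheta s'/((1-\ep)s)<1$. Then $M(\rho)\le M(\vartheta'\rho)$ for all large $\rho$. Iterating shows that $M$ is bounded, a contradiction.
\end{proof}

With $e_{ij}=p_{ij}/|p_{ij}|$ and $D=(1-\ep)s$, condition \eqref{eq:pairchain} makes the pair barriers in \eqref{eq:barriers} nonnegative. The chain therefore initializes \eqref{eq:qp}. For $r=2$ and initial speeds at most $v_{\max}$, any $m\ge2$ with $3^m\ge1+16v_{\max}/\sqrt{as}$ suffices.

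\subsection{Closing-Speed Barriers}

Now let $r=2$, and let $\bar v_{ij}=-\langle p_{ij},v_{ij}\rangle/|p_{ij}|$ be the closing speed. The certificate of \cite{Borrmann,WAE} is
\begin{equation}\label{eq:wae}
|p_{ij}|\ge s,\qquad\bar v_{ij}\le\sqrt{a(|p_{ij}|-s)}.
\end{equation}
It is weaker than \eqref{eq:pair}. Since $A^*(0)=\infty$, no fixed acceleration bound makes the set \eqref{eq:wae} controlled invariant for all $N$, so some slack in distance is necessary.

\begin{remark}
Platoons ($d=1$) are covered by Theorem~\ref{thm:two}. Number the agents by position, and let $F_i=\ep p_i+tv_i$ and $\eta=at^2/(8\ep)$. By \eqref{eq:wae}, $F_j-F_i\ge-2\eta$ for $i<j$. So the nondecreasing sequence $\max_{i\le j}F_i-\eta$ is within $\eta$ of $F_j$. Thus $x\in\B(K,\frac a{4\ep}U_1)$ for $K=\{y:y_{ji}\ge(1-\ep)p_{ji}\text{ for }i<j\}$, and acceleration $5a/(4\ep)$ suffices. This is five times the lower bound of Theorem~\ref{thm:pair}.
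\end{remark}

For $d\ge2$ the agents can also swerve, and they tolerate higher closing speeds than \eqref{eq:wae} allows.

\begin{theorem}\label{thm:close}
For every $d\ge2$ there is $c>0$ with the following property. Let $N$ be arbitrary, $A,D>0$ and $s\ge D/c$. If
\begin{equation}\label{eq:close}
|p_{ij}|\ge s,\qquad\bar v_{ij}\le\sqrt{cA\,\big(|p_{ij}|+s^2/D\big)}\qquad\text{for all }i\ne j,
\end{equation}
then there are inputs $|u_i|\le A$ that keep $|y_{ij}(t)|\ge D$ for all $t\ge0$ and bring the agents to a common velocity in finite time.
\end{theorem}

The proof gathers agents with similar states into compact formations, which merge as time doubles. The formations avoid one another by random offsets. The local lemma makes this possible for every $N$, much as it does in packet routing \cite{LMR}. We use the following form, which is \cite[Lemma~5.1.1]{AS} with weights $2\Pr(E)$.

\begin{lemma}[Lov\'asz local lemma]\label{lem:lll}
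Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that, for every event $E$, the probabilities of $E$ and of the events sharing a variable with $E$ sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Below, $C,C_0,C_1$ denote constants depending only on $d$, and $C$ may change from line to line. We assume
\begin{equation}\label{eq:norm}
|p_{ij}|\ge s\ge1/c,\qquad\bar v_{ij}\le\sqrt{c(|p_{ij}|+s^2)},
\end{equation}
with $c$ small, and construct a motion with $|y_{ij}|\ge1$ and $|u_i|\le C_0$, where $C_0\ge1$. Choosing units in which $D=1$ and $A=C_0$ then gives the theorem with constant $c/C_0$. After adding a common velocity, we may assume that all coordinates of all $v_i$ are nonnegative.

\step{Step 1: Groups.}
Let $\ell_k=4^k$. Choose integers $k_0\le k_*$ with
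\[
c^{-1/2}\le\ell_{k_0}<4c^{-1/2},\qquad cs^2\le\ell_*:=\ell_{k_*}<4cs^2,
\]
and $k_1>k_0$ with $v_i\in[0,2^{k_1})^d$ for all $i$. For $k_0\le k\le k_1$, put $\hl_k=\min\{\ell_k,\ell_*\}$ and $n_k=(\ell_k/\hl_k)^d$.

A \emph{cell} of level $k$ is the product of a half-open dyadic cube of side $4^k$ in position space and one of side $2^k$ in velocity space. Each cell of level $k+1$ consists of $8^d$ cells of level $k$. Agent $i$ belongs to the cell containing $(p_i,v_i)$. At each level we partition the agents into \emph{groups} so that:
\begin{itemize}
\item[(a)] each group lies in one cell and has at most $n_k$ members;
\item[(b)] each cell has at most one group with fewer than $n_k/2$ members;
\item[(c)] each group of level $k+1$ is a union of at most $C$ groups of level $k$.
\end{itemize}
Up to level $k_*$ the groups are singletons. For $k\ge k_*$ we have $n_{k+1}=4^dn_k$. Within each cell of level $k+1$, collect the groups of level $k$ one at a time, and close a new group as soon as it has at least $n_{k+1}/2$ members. Any remainder forms one more group. This gives (a) and (b), and (c) with the bound $8^d+2\cdot4^d$. Groups of different levels are regarded as distinct objects, and $Q^+$ is the group of the next level containing $Q$.

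Let $b_Q(t)=p_Q+tv_Q$, where $(p_Q,v_Q)$ is the lowest corner of the cell of $Q$. If $Q$ has level $k$ and $i\in Q$, then on $[0,2^{k+1}]$ the affine functions $p_i+tv_i$, $b_Q$ and $b_{Q^+}$ differ by at most $C\ell_k$. Their slopes differ by at most $C2^k$.

\step{Step 2: The motion.}
Give each group $Q$ of level $k$ two \emph{offsets} $\xi_Q,\eta_Q$ in the ball of radius $\ell_k$ about $0$. Give its members distinct \emph{slots} $o_{i,k}$ in the grid
\[
S_k=\{0,2,\dots,2(\ell_k/\hl_k-1)\}^d,
\]
which has $n_k$ points. Thus $o_{i,k_0}=0$. Once the offsets are fixed, the slots are chosen recursively: within each group of level $k+1$, they minimize
\begin{equation}\label{eq:match}
\sum_i|\eta_{Q(i)}+o_{i,k}-o_{i,k+1}|^2,
\end{equation}
where $Q(i)$ is the group of level $k$ containing $i$. For $Q=Q(i)$, define the affine functions
\[
Y_{i,k}=b_Q+\xi_Q+o_{i,k},\qquad Y'_{i,k}=b_{Q^+}+\eta_Q+o_{i,k}.
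\]

To \emph{blend} from $Y$ to $Y'$ over an interval means to follow $(1-\psi)Y+\psi Y'$, where $\psi=3\theta^2-2\theta^3$ and $\theta\in[0,1]$ is the elapsed fraction of the interval. Agent $i$ blends from $p_i+tv_i$ to $Y_{i,k_0}$ over $[0,2^{k_0}]$. For $k_0\le k<k_1$, it blends from $Y_{i,k}$ to $Y'_{i,k}$ over the first half of $I_k=[2^k,2^{k+1}]$, and from $Y'_{i,k}$ to $Y_{i,k+1}$ over the second half. Afterwards it follows $Y_{i,k_1}$, which has slope zero.

The motion is $C^1$ and has the correct initial state. During a blend at level $k$, its acceleration is at most
\[
|\ddot\psi|\,|Y'-Y|+2|\dot\psi|\,|\dot Y'-\dot Y|\le C4^{-k}\ell_k+C2^{-k}2^k\le C_0 .
\]

\step{Step 3: Conflicts.}
For a group $Q$ of level $k<k_1$, let $\bar y_Q$ be the motion of its members on $I_k$ with the slots deleted. Its only offsets are $\xi_Q$, $\eta_Q$ and $\xi_{Q^+}$. The points of $S_k$ and $S_{k+1}$ have norm at most $8\sqrt d\,\ell_k/\hl_k$, so the members of $Q$ stay within this distance of $\bar y_Q$. Put
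\[
R_k=16\sqrt d\,\ell_k/\hl_k+2\le C\ell_k/\hl_k .
\]
Since $\hl_k\ge c^{-1/2}$, we have $R_k\le\ell_k$ for small $c$. Distinct groups $Q,Q'$ of level $k$ \emph{conflict} if $|\bar y_Q-\bar y_{Q'}|<R_k$ at some time in the first half of $I_k$, or if $Q^+\ne Q'^+$ and this happens in the second half.

We claim that the motion is safe if there is no conflict. By \eqref{eq:norm}, $\bar v_{ij}\le\sqrt{2c}\,|p_{ij}|$. For $t\le2^{k_0}\le2c^{-1/4}$ and small $c$, it follows that
\[
|y_{ij}(t)|\ge|p_{ij}|-t\bar v_{ij}-C\ell_{k_0}\ge s/2-Cc^{-1/2}\ge1 .
\]
In the first half of $I_k$, members of one group are at least $2$ apart because their slots differ. Members of different groups are at least $2$ apart by the choice of $R_k$. The same applies in the second half to agents in different groups of level $k+1$.

For two agents in the same group of level $k+1$, in the second half we have $y_{ij}=(1-\psi)\alpha+\psi\beta$ with constant vectors $\alpha,\beta$. Here $\alpha$ is the value of $y_{ij}$ at the midpoint of $I_k$, and $\beta=o_{i,k+1}-o_{j,k+1}$, so $|\alpha|,|\beta|\ge2$. Exchanging the two slots cannot decrease \eqref{eq:match}, which means that $\langle\alpha,\beta\rangle\ge0$. Hence $|y_{ij}|^2\ge4(1-\psi)^2+4\psi^2\ge2$. This use of a least-squares assignment is taken from \cite{CAPT}. After time $2^{k_1}$ all distances are constant, and the claim is proved.

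\step{Step 4: The probability of a conflict.}
Choose all offsets independently and uniformly. Since $|\bar y_Q-b_Q|\le C\ell_k$ and $R_k\le\ell_k$, a conflict at time $t$ requires
\begin{equation}\label{eq:near}
|b_Q(t)-b_{Q'}(t)|\le C_1\ell_k .
\end{equation}
The times in $I_k$ satisfying \eqref{eq:near} form an interval $J$. Call $Q$ and $Q'$ \emph{neighbors} if $J$ is nonempty. On $J$, the affine path $b_Q-b_{Q'}$ has length at most $2C_1\ell_k$, however large its slope.

On the four quarters of $I_k$, the offsets $\xi_Q,\eta_Q,\eta_Q,\xi_{Q^+}$ respectively enter $\bar y_Q$ with a monotone coefficient $\kappa(t)\in[\frac12,1]$. Consider a quarter in which a conflict can be declared, and call its offset $\chi$. This offset does not enter $\bar y_{Q'}$. Condition on all other offsets, and write
\[
\bar y_Q(t)-\bar y_{Q'}(t)=\kappa(t)\,(\chi-\Gamma(t)).
\]
The function $\kappa\Gamma+b_Q-b_{Q'}$ is bounded by $C\ell_k$, and its derivative by $C2^k$. So on the part of $J$ in this quarter, the curve $\Gamma$ has length at most $C\ell_k$. A conflict requires $\chi$ to be within $2R_k$ of that curve, and such points occupy volume at most $C\ell_kR_k^{d-1}$. Summing over the quarters,
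\begin{equation}\label{eq:prob}
\Pr(Q\text{ and }Q'\text{ conflict})\le C(R_k/\ell_k)^{d-1}\le C\hl_k^{\,1-d}.
\end{equation}

\step{Step 5: The number of neighbors.}
Fix $i\in Q$. If $j$ belongs to a neighbor of $Q$, then $|p_{ij}+tv_{ij}|\le C\ell_k$ for some $t\in I_k$. Taking the component along $p_{ij}$ and using \eqref{eq:norm} gives $|p_{ij}|\le C\ell_k+2\sqrt{c\ell_k}\,(\sqrt{|p_{ij}|}+s)$. Hence
\[
|p_{ij}|\le C\big(\ell_k+s\sqrt{c\ell_k}\big).
\]
If $k\le k_*$, then $\ell_k\le2s\sqrt{c\ell_k}$. The initial positions are at least $s$ apart, so there are at most $C(1+\sqrt{c\ell_k})^d$ such agents $j$.

If $k>k_*$, then $s\sqrt{c\ell_k}\le\ell_k$. So $|p_{ij}|\le C\ell_k$, and consequently $|v_{ij}|\le C2^k$. The neighbors thus lie in at most $C$ cells, which hold at most $C(1+\ell_k/s)^d$ agents. By (b), their number is at most
\[
C+\frac{C(1+\ell_k/s)^d}{n_k}\le C(1+\ell_*/s)^d\le C\big(1+\sqrt{c\ell_*}\big)^d .
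\]
In both cases $Q$ has at most $C(1+(c\hl_k)^{1/2})^d$ neighbors. By \eqref{eq:prob}, and because $d\ge2$ and $\hl_k\ge c^{-1/2}$, the probabilities of all conflicts involving $Q$ sum to at most
\[
C\big(\hl_k^{\,1-d}+c^{d/2}\,\hl_k^{\,1-d/2}\big)\le C\sqrt c .
\]

Each conflict is determined by at most six offsets. By (c), each offset enters $\bar y_Q$ for at most $C$ groups $Q$. The sum in Lemma~\ref{lem:lll} is therefore at most $C\sqrt c$, which is below $1/4$ for small $c$. So some choice of offsets has no conflict, and Step~3 completes the proof.
\end{proof}

\begin{remark}
Suppose that the barriers \eqref{eq:wae} are designed with $a=cA$ and $s=D/c$. The set they define is closed and satisfies \eqref{eq:close}. Up to and including the first moment at which their QP can no longer keep the state in this set, Theorem~\ref{thm:close} provides a collision-free maneuver within the true input bound. This holds for every number of agents.
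\end{remark}

It remains to compare \eqref{eq:close} with the best possible bound on closing speeds.

\begin{proposition}\label{prop:sharp}
Let $s\ge D$, and let $\varphi:[0,\infty)\to[0,\infty)$ be concave. Suppose that, for every $N$, the conditions $|p_{ij}|\ge s$ and $\bar v_{ij}\le\varphi(|p_{ij}|)$ imply that inputs bounded by $A$ can keep all distances at least $D$. Then
\[
\varphi(\rho)^2\le4\sqrt d\,A\,\frac sD\,\rho\qquad\text{for all }\rho\ge\sqrt d\,s.
\]
\end{proposition}
\begin{proof}
For an integer $l\ge1$, place $(l+1)^d$ agents on the grid $\{0,s,\dots,ls\}^d$, whose diameter is $\rho_l=\sqrt d\,ls$. Let $v=-\omega p$ with $\omega^2=2A/(lD)$. At time $1/\omega$, all agents lie within $lD/4$ of the origin. If they were still $D$ apart, a comparison of volumes would give $(l+1)^d\le(l/2+1)^d$, which is false.

Some pair must therefore violate $\omega|p_{ij}|\le\varphi(|p_{ij}|)$. Since $\varphi(\rho)/\rho$ is nonincreasing, $\varphi(\rho_l)^2<\omega^2\rho_l^2=2\sqrt d\,A(s/D)\rho_l$. Finally, $\varphi$ is nondecreasing, and every $\rho\ge\rho_1$ satisfies $\rho\le\rho_l\le2\rho$ for some $l$.
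\end{proof}

For $s=D/c$, the bound \eqref{eq:close} is thus optimal among concave bounds at every distance, up to a factor depending only on $d$. Taking $\varphi$ constant shows that, for every $s\ge D/c$, the largest uniform speed limit that guarantees an escape is of order $s\sqrt{A/D}$.

\section{Conclusions}\label{sec:concl}

This paper showed that force-based barrier functions can be composed at a price that does not grow with the size of the specification. For convex constraints of relative degree two, the price is at most a factor of five. For higher relative degree, and for collision avoidance, no uniform factor exists in general without slack. With slack, symmetric constraints and pairwise barriers compose independently of the dimension and the number of agents, and an always feasible convex program enforces the result.

The results concern constraints on the outputs of integrator chains, and plants that reduce to them as in Remark~\ref{rem:nonlinear}. They do not settle the problem of \cite{AXGT} for general underactuated systems. The agents are assumed to cooperate. Theorem~\ref{thm:close} provides a centrally planned maneuver rather than a continuous feedback, and its constant is small and has not been optimized. It remains open whether the closing-speed barrier composes with arbitrarily small slack when $d\ge2$, and what the best constant in Theorem~\ref{thm:two} is.

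\begin{thebibliography}{99}

\bibitem{AXGT} A.~D. Ames, X.~Xu, J.~W. Grizzle, and P.~Tabuada, ``Control barrier function based quadratic programs for safety critical systems,'' \emph{IEEE Trans. Automatic Control}, vol.~62, no.~8, pp.~3861--3876, 2017. arXiv:1609.06408.

\bibitem{Molnar} T.~G. Molnar and A.~D. Ames, ``Composing control barrier functions for complex safety specifications,'' \emph{IEEE Control Systems Letters}, vol.~7, 2023.

\bibitem{Xu} X.~Xu, ``Constrained control of input-output linearizable systems using control sharing barrier functions,'' \emph{Automatica}, vol.~87, pp.~195--201, 2018.

\bibitem{Mousavi} S.~S. Mousavi, M.~H. Cohen, P.~Mestres, and A.~D. Ames, ``Feasibility and explicit safety filters for control barrier functions in linear systems,'' arXiv:2604.04235, 2026.

\bibitem{Breeden} J.~Breeden and D.~Panagou, ``Compositions of multiple control barrier functions under input constraints,'' arXiv:2210.01354, 2022.

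\bibitem{Backup} Y.~Chen, M.~Jankovic, M.~Santillo, and A.~D. Ames, ``Backup control barrier functions: Formulation and comparative study,'' arXiv:2104.11332, 2021.

\bibitem{Freire} V.~Freire and M.~M. Nicotra, ``Using dynamic safety margins as control barrier functions,'' arXiv:2404.01445, 2024.

\bibitem{Anevlavis} T.~Anevlavis, Z.~Liu, N.~Ozay, and P.~Tabuada, ``Controlled invariant sets: Implicit closed-form representations and applications,'' \emph{IEEE Trans. Automatic Control}, vol.~69, 2024.

\bibitem{Borrmann} U.~Borrmann, L.~Wang, A.~D. Ames, and M.~Egerstedt, ``Control barrier certificates for safe swarm behavior,'' in \emph{IFAC Conf. Analysis and Design of Hybrid Systems}, 2015, pp.~68--73.

\bibitem{WAE} L.~Wang, A.~D. Ames, and M.~Egerstedt, ``Safety barrier certificates for collisions-free multirobot systems,'' \emph{IEEE Trans. Robotics}, vol.~33, pp.~661--674, 2017.

\bibitem{Jankovic} M.~Jankovic and M.~Santillo, ``Collision avoidance and liveness of multi-agent systems with CBF-based controllers,'' arXiv:2012.10261, 2020.

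\bibitem{Fathi} A.~Fathi and M.~Zavidovique, ``Ilmanen's lemma on insertion of $C^{1,1}$ functions,'' arXiv:1007.3463, 2010.

\bibitem{FIL} C.~Fefferman, A.~Israel, and G.~K. Luli, ``Finiteness principles for smooth selection,'' \emph{Geometric and Functional Analysis}, vol.~26, 2016. arXiv:1511.04804.

\bibitem{Blanchini} F.~Blanchini, ``Set invariance in control,'' \emph{Automatica}, vol.~35, no.~11, pp.~1747--1767, 1999.

\bibitem{Kirszbraun} M.~D. Kirszbraun, ``\"Uber die zusammenziehende und Lipschitzsche Transformationen,'' \emph{Fundamenta Mathematicae}, vol.~22, pp.~77--108, 1934.

\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao, ``Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps,'' \emph{Combinatorica}, vol.~14, pp.~167--186, 1994.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th~ed. Wiley, 2016.

\bibitem{CAPT} M.~Turpin, N.~Michael, and V.~Kumar, ``CAPT: Concurrent assignment and planning of trajectories for multiple robots,'' \emph{Int. J. Robotics Research}, vol.~33, no.~1, pp.~98--112, 2014.

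\end{thebibliography}
\end{document}
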